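\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,stmaryrd,paralist}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\TV}{\mathbb{V}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\bl}[1]{\mathbf{#1}}
\allowdisplaybreaks

\begin{document}

\title{Strong Coordination of Signals and Actions under Causality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two terminals, linked by a noisy channel, that must make the source, the channel signals and their actions jointly close to i.i.d.\ in variational distance. For a strictly-causal encoder, Cervia, Luzzi, Le Treust and Bloch gave inner and outer bounds on the required rate of common randomness and left the exact rate open. We determine this rate and show that each of the two bounds can be off by an unbounded factor. More generally, for state-dependent channels with noisy feedback, we give the exact region of common and local randomness rates when (i) only the encoder, (ii) only the decoder, or (iii) both terminals are causal. Achievability in (i) and (ii) rests on a block-Markov scheme in which the part of each block's description that is secret from the observer is recycled as randomness for an adjacent block.
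\end{abstract}

\section{Introduction}

Terminals are \emph{strongly coordinated} when the sequences they produce cannot be told apart from an i.i.d.\ sample of a prescribed distribution~\cite{cpc}. The notion descends from common information~\cite{wyner} and channel resolvability~\cite{hanverdu}, and over a noiseless link its cost in communication and common randomness is known~\cite{cuff}. When the link is a physical channel, an observer may also watch the channel input and output. These signals must then be coordinated together with the actions, so that the code itself leaves no statistical trace.

Under the weaker \emph{empirical} criterion, which constrains only the joint type, this problem is well understood when one terminal is causal~\cite{ghn,cuffzhao,cuffschieler,ckm,letreust1,letreust2,larrousse}. Under the strong criterion, Cervia, Luzzi, Le Treust and Bloch~\cite{cerviaSC} studied a strictly-causal encoder. Their inner and outer bounds disagree on the rate of common randomness, and they posed closing the gap as an open problem.

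This paper solves that problem, within a broader model that has channel states, noisy feedback, and limited local randomness at both terminals. We obtain single-letter regions for (i) a causal or strictly-causal encoder with a non-causal decoder, (ii) a non-causal encoder with a causal or strictly-causal decoder, and (iii) two causal terminals. Neither bound of~\cite{cerviaSC} is tight. For a source of entropy $h<1-p$ reproduced over a binary erasure channel with erasure probability $p$ and an independent uniform input, those bounds are $h$ and $h+p$, and the exact rate is $h/(1-p)$.

Our achievability proofs adapt an idea of Helal, Bloch and Nosratinia~\cite{helal}, who studied resolvability of the multiple-access channel with cribbing. They observed that the part of a block's message that is secret from the channel output can be reused in the next block without creating visible dependence. Here the observer sees every physical variable, so the secret must be found in the auxiliary sequences. Each block is generated from a \emph{seed} and yields a \emph{description} of its auxiliary sequences. Part of the description is nearly uniform and nearly independent of all that the observer sees. We encrypt only the other part, and use the result as the seed of the next block. The chain runs forward in time for a causal encoder and backward in time for a causal decoder.

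Two further points close the gap in~\cite{cerviaSC}. First, the decoder recovers only a noisy version of the channel input, so the rest of the input can be generated locally. Second, the converse keeps the past signals and the future outputs as separate auxiliary variables. The conservation law for directed information~\cite{massey} then yields exactly the constraint that the scheme needs.

Several other tools are borrowed. We use random binning as in~\cite{osrb}, backward decoding as in~\cite{willems}, a one-time pad between blocks as in~\cite{cerviaSC}, the interval algorithm of~\cite{hanhoshi}, and the transfer of common to local randomness as in~\cite{vellambi}. Describing one block within another is standard in the empirical works cited above. Reuse of hidden randomness also appears in repeated games~\cite{gossnertomala} and in polar codes for coordination~\cite{chou}.

Among related results, \cite{cerviaNC} gives bounds and special cases when both terminals are non-causal, a setting we do not treat. The works~\cite{haddadpour,obead,cerviaSecure,ramachandran} study strong coordination over noisy channels without requiring the channel signals to look i.i.d., and~\cite{zhao} extends empirical coordination to Markov channels. To our knowledge, the bounds of~\cite{cerviaSC} have not been improved before.

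After fixing notation in Section~\ref{sec:notation}, we state the model and the main results in Section~\ref{sec:main}. Section~\ref{sec:special} evaluates two special cases, and Section~\ref{sec:proofs} proves the theorems.

\section{Notation}\label{sec:notation}

All alphabets are finite and logarithms are binary. We write $X^t=(X_1,\dots,X_t)$, $X_t^n=(X_t,\dots,X_n)$ and $[x]^+=\max\{x,0\}$. Bold letters denote blocks of length $r$. The uniform distribution on $\{0,1\}^\ell$ is $\mu_\ell$, the $n$-fold product of $Q$ is $Q^{\otimes n}$, and $\TV(P,Q)\eqdef\sum_x|P(x)-Q(x)|$. Applying the same kernel to two distributions does not increase $\TV$. Markov chains are written $X-Y-Z$. Conditional distributions given null events are fixed arbitrarily.

\section{Problem Definition and Main Results}\label{sec:main}

\subsection{Problem Definition: Strong Coordination with a Causal Terminal}

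The states $S_1,\dots,S_n$ are i.i.d.\ with a distribution $P_S$ of full support. At time $t$ the encoder selects $X_t$. A memoryless channel $\Gamma_{FY|SX}$ returns $F_t$ to the encoder and delivers $Y_t$ to the decoder, which produces actions $V_t$. Formally, $(F_t,Y_t)$ is a fixed function of $(S_t,X_t,N_t)$ for an i.i.d.\ noise sequence $N^n$. We abbreviate
\[
E_t\eqdef(S_t,X_t,F_t),\qquad O_t\eqdef(E_t,Y_t,V_t).
\]
Thus $E_t$ is the encoder's view of slot $t$ and $O_t$ is the observer's view.

The terminals share a string $K$ of $\lfloor nR_0\rfloor$ uniform bits. The encoder and the decoder hold private strings $L_1$ and $L_2$ of $\lfloor nR_1\rfloor$ and $\lfloor nR_2\rfloor$ uniform bits. We allow $R_j=\infty$ for $j=1,2$, meaning that $L_j$ is uniform on $[0,1]$. The variables $K,L_1,L_2,S^n,N^n$ are independent. A code consists of an encoder of one of the forms
\begin{align*}
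X_t&=f_t(K,L_1,S^t,F^{t-1})&&\text{(causal)},\\
X_t&=f_t(K,L_1,S^n,F^{t-1})&&\text{(non-causal)},
\end{align*}
and a decoder of one of the forms
\begin{align*}
V_t&=g_t(K,L_2,Y^{t-1})&&\text{(strictly-causal)},\\
V_t&=g_t(K,L_2,Y^{t})&&\text{(causal)},\\
V_t&=g_t(K,L_2,Y^{n})&&\text{(non-causal)}.
\end{align*}
Whatever the encoder learns strictly causally, be it a source, a state or feedback, is part of $F$. Side information at the decoder is part of $Y$. In particular, the \emph{strictly-causal source model} of~\cite{cerviaSC} has $S$ constant, $F=U$, $\Gamma=P_UP_{Y|X}$, a non-causal decoder, and $R_1=R_2=\infty$.

\begin{definition}
Let $Q$ be a distribution on the alphabet $\mathcal O$ of $O_t$. The tuple $(Q,R_0,R_1,R_2)$ is achievable if there are codes with these rates and sets $\mathcal I_n\subseteq\llbracket1,n\rrbracket$ such that
\[
|\mathcal I_n|/n\to1,\qquad \TV\big(P_{(O_t)_{t\in\mathcal I_n}},Q^{\otimes|\mathcal I_n|}\big)\to0.
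\]
The strong coordination region consists of the achievable tuples and their limits.
\end{definition}

Both the closure and the exemption of a vanishing fraction of slots follow~\cite{cerviaSC}. The exemption is needed because, for instance, a strictly-causal encoder cannot describe the last source symbol.

\subsection{Statement of Main Results}

For comparison, we begin with the known bounds.

\begin{theorem}[\cite{cerviaSC}]\label{th:known}
In the strictly-causal source model, consider the distributions $P_UP_XP_{Y|X}P_{W|UX}P_{V|WY}$ with marginal $Q$ and $I(W,X;U)\le I(W,X;Y)$. The pair $(Q,R_0)$ is in the region if one of them satisfies
\begin{equation}\label{eq:oldin}
R_0\ge I(W;U,X,V|Y)+H(X|W,Y),
\end{equation}
and only if one of them satisfies
\begin{equation}\label{eq:oldout}
R_0\ge I(W;U,X,V|Y).
\end{equation}
\end{theorem}

All our regions are described by a rate condition of the form
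\begin{equation}\label{eq:rate}
R_0\ge\max\{\alpha,\;H(X|S)-R_1\}+\max\{\beta,\;H(V|E,Y)-R_2\},
\end{equation}
where $E=(S,X,F)$ and $O=(E,Y,V)$. The quantities $\alpha$ and $\beta$ depend on auxiliary variables $A$ and $W$. In each theorem one may take $|\mathcal A|,|\mathcal W|\le|\mathcal O|+3$ (see Appendix~\ref{app:card}).

\begin{theorem}\label{th:enc}
For a causal encoder and a non-causal decoder, the strong coordination region consists of the tuples that satisfy~\eqref{eq:rate} with
\[
\alpha=I(A,W;E|Y),\qquad\beta=I(A,W;V|E,Y),
\]
for some distribution $P_AP_SP_{X|AS}\Gamma_{FY|SX}P_{W|AE}P_{V|AWY}$ with marginal $Q$ and
\begin{equation}\label{eq:cenc}
I(W;E|A,Y)\le I(A;Y).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:enc}.
\end{proof}

The variable $A$ is chosen before a slot and $W$ after it. Condition~\eqref{eq:cenc} says that the rate carried by $A$ suffices to describe $W$ to a decoder with side information $(A,Y)$. Specializing the theorem answers the question of~\cite{cerviaSC}.

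\begin{corollary}\label{cor:sc}
In the strictly-causal source model, $(Q,R_0)$ is in the region if and only if
\[
I(W;U,X|A,Y)\le I(A;Y),\qquad R_0\ge I(A,W;U,X,V|Y)
\]
for some distribution $P_UP_{AX}P_{Y|X}P_{W|AUX}P_{V|AWY}$ with marginal $Q$.
\end{corollary}

The choice $A=X$ gives~\eqref{eq:oldin}. A noisier $A$ carries less information but is cheaper to conceal. Neither bound in Theorem~\ref{th:known} captures this tradeoff.

\begin{theorem}\label{th:dec}
For a non-causal encoder and a causal decoder, the strong coordination region consists of the tuples that satisfy~\eqref{eq:rate} with
\[
\alpha=I(A;Y)+I(A,W;E|Y),\qquad\beta=I(A,W;V|E,Y),
\]
for some distribution $P_SP_{AWX|S}\Gamma_{FY|SX}P_{V|AY}$ with marginal $Q$ and
\begin{equation}\label{eq:cdec}
I(A,W;S)\le I(W;Y|A).
\end{equation}
For a strictly-causal decoder, the same holds with $P_{V|A}$ in place of $P_{V|AY}$.
\end{theorem}
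\begin{proof}
See Section~\ref{sec:dec}.
\end{proof}

Condition~\eqref{eq:cdec} is familiar from empirical coordination~\cite{letreust1}; the new content is the exact cost in randomness. The term $I(A;Y)$ appears because the decoder must know $A$ before it sees $Y$.

\begin{theorem}\label{th:both}
For a causal encoder and a causal decoder, the strong coordination region consists of the tuples that satisfy~\eqref{eq:rate} with
\[
\alpha=I(A;E,Y),\qquad\beta=I(A;V|E,Y),
\]
for some distribution $P_AP_SP_{X|AS}\Gamma_{FY|SX}P_{V|AY}$ with marginal $Q$. For a strictly-causal decoder, the same holds with $P_{V|A}$ in place of $P_{V|AY}$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:both}.
\end{proof}

This last case is a simple application of soft covering. We also need it to handle useless channels in Theorems~\ref{th:enc} and~\ref{th:dec}.

\begin{remark}
Condition~\eqref{eq:rate} has the corner point
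\begin{equation}\label{eq:corner}
(R_0^*,R_1^*,R_2^*)\eqdef\big(\alpha+\beta,\;H(X|S)-\alpha,\;H(V|E,Y)-\beta\big).
\end{equation}
Its coordinates add up to $H(X|S)+H(V|E,Y)$, which is the entropy of $Q$ that the state and the channel do not supply. Hence no randomness is wasted by the block-Markov structure.
\end{remark}

\section{Common Randomness in Two Special Cases}\label{sec:special}

Suppose first that the channel signals must be independent of the source and the actions.

\begin{proposition}\label{prop:sep}
In the strictly-causal source model, let $Q=Q_{UV}Q_{XY}$ be consistent with the source and the channel. Then $(Q,R_0)$ is in the region if and only if there are Markov chains $U-W-V$ and $A-X-Y$, with marginals $Q_{UV}$ and $Q_{XY}$, such that
\[
I(W;U)\le I(A;Y),\qquad R_0\ge I(W;U,V)+I(A;X|Y).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:special}.
\end{proof}

\begin{proposition}\label{prop:bec}
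In Proposition~\ref{prop:sep}, let $V=U$, let $X$ be a uniform bit, and let the channel erase $X$ with probability $p\in(0,1)$. If $h\eqdef H(U)\in(0,1-p)$, the least rate of common randomness is $h/(1-p)$. The least rates allowed by~\eqref{eq:oldout} and~\eqref{eq:oldin} are $h$ and $h+p$, and
\[
h<\frac{h}{1-p}<h+p.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:special}.
\end{proof}

For $h=(1-p)^2$ and $p\to1$, both ratios between consecutive terms grow without bound.

Consider next the implicit communication model of~\cite{ghn,cuffzhao}, in which the decoder sees the past actions of an encoder that knows all the states.

\begin{proposition}\label{prop:implicit}
Let $Y=X$, let $F$ be constant, and let $R_1=R_2=\infty$. For a non-causal encoder and a strictly-causal decoder, a pair $(P_SQ_{XV|S},R_0)$ is in the region if and only if some $A$ with $V-A-(S,X)$ satisfies
\[
I(A;S)\le H(X|A,S),\qquad R_0\ge I(A;S,X,V).
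\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:special}.
\end{proof}

With $A=V$, the first inequality is the empirical condition of~\cite{cuffzhao}. Every empirically achievable target therefore lies in the strong region with $R_0=H(V)$.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Common Tools}\label{sec:tools}

\subsubsection{Achievability}
We rely on two standard properties of random binning.

\begin{lemma}[\cite{slepianwolf}, {\cite[Theorem 1]{osrb}}]\label{lem:bin}
Let $(\bl T,\bl D)$ consist of $r$ i.i.d.\ copies of $(T,D)$. Let $\phi$ give each value of $\bl T$ an independent uniform label in $\{0,1\}^\ell$, where $\ell/r\to\rho$. On average over $\phi$, as $r\to\infty$:
\begin{enumerate}[(a)]
\item if $\rho>H(T|D)$, then $\bl T$ can be recovered from $(\phi(\bl T),\bl D)$ with vanishing error probability;
\item if $\rho<H(T|D)$ or $\ell=0$, then $\TV(P_{\phi(\bl T)\bl D},\mu_\ell P_{\bl D})\to0$.
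\end{enumerate}
\end{lemma}

We also use the bound
\begin{equation}\label{eq:flat}
\Pr\big\{P(M|\bl D)>2^{1-\ell}\big\}\le\TV(P_{M\bl D},\mu_\ell P_{\bl D}).
\end{equation}
It holds because $P(m,\bl d)\le2\big(P(m,\bl d)-2^{-\ell}P(\bl d)\big)$ on this event, and the positive differences add up to half the distance.

The next lemma is the recycling principle of~\cite{helal} in the form we need. It concerns a seed $M\in\{0,1\}^\ell$ and a description $J=(J',J'')\in\{0,1\}^{\ell'}\times\{0,1\}^{\ell-\ell'}$.

\begin{lemma}\label{lem:chain}
Let $\Lambda$ be a kernel that maps $M$ to a tuple $\Omega$ containing $(M,\bl O,J)$. Let $\bar P$ be a distribution of $\Omega$ such that
\begin{equation}\label{eq:hyp}
\TV(\mu_\ell\Lambda,\bar P)\le\epsilon,\qquad\TV(\bar P_{\bl OJ'},Q^{\otimes r}\mu_{\ell'})\le\epsilon.
\end{equation}
Let $M^{(1)}\sim\mu_\ell$ and $K^{(1)},\dots,K^{(B)}\sim\mu_{\ell-\ell'}$ be independent. For $b\in\llbracket1,B\rrbracket$, draw $\Omega^{(b)}$ from $\Lambda(\cdot|M^{(b)})$ with fresh randomness and set
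\begin{equation}\label{eq:recycle}
M^{(b+1)}=\big(J'^{(b)},\,J''^{(b)}\oplus K^{(b)}\big).
\end{equation}
Then $\TV(P_{\bl O^{(1)}\cdots\bl O^{(B)}},Q^{\otimes rB})\le2B\epsilon$, and $\TV(P_{\Omega^{(b)}},\bar P)\le2B\epsilon$ for every $b$.
\end{lemma}
\begin{proof}
Let $d_b\eqdef\TV(P_{\bl O^{(1)}\cdots\bl O^{(b)}M^{(b+1)}},Q^{\otimes rb}\mu_\ell)$, so that $d_0=0$. Replace the distribution of $(\bl O^{(1)},\dots,\bl O^{(b-1)},M^{(b)})$ by $Q^{\otimes r(b-1)}\mu_\ell$, at a cost of $d_{b-1}$. Then $\Omega^{(b)}$ is independent of the earlier observations and has distribution $\mu_\ell\Lambda$. By~\eqref{eq:hyp}, the distribution of $(\bl O^{(b)},J'^{(b)})$ is within $2\epsilon$ of $Q^{\otimes r}\mu_{\ell'}$. The string $J''^{(b)}\oplus K^{(b)}$ is uniform and independent of all these variables. Hence $d_b\le d_{b-1}+2\epsilon$ and $\TV(P_{\Omega^{(b)}},\bar P)\le d_{b-1}+\epsilon$.
\end{proof}

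We describe our codes as \emph{sampling schemes}. In such a scheme, each terminal makes finitely many random draws instead of reading $L_j$. The distribution of each draw is determined by $K$, the terminal's observations so far, and its earlier draws. Let $\pi_1$ and $\pi_2$ be the products of the probabilities of the values drawn by the encoder and by the decoder.

\begin{lemma}\label{lem:interval}
Suppose that $\Pr\{\pi_j<2^{-k_j}\}\le\epsilon$ for integers $k_j\ge0$, $j=1,2$. For every integer $k\ge0$ there is a code with the same causality, and with $k_j+k$ bits in $L_j$, whose distribution of $O^n$ is within $4\epsilon+2^{2-k}$ of that of the sampling scheme.
\end{lemma}
\begin{proof}
We use the interval algorithm~\cite{hanhoshi}. Terminal $j$ reads $L_j$ as a point of $[0,1)$ on the grid of step $2^{-k_j-k}$, and starts from the interval $[0,1)$. At each draw it cuts the current interval into half-open pieces proportional to the required probabilities, and selects the piece containing $L_j$.

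Fix a trajectory, that is, values of $K$, $O^n$ and all draws. In the sampling scheme its probability is $\gamma\pi_1\pi_2$, where $\gamma$ collects the factors due to $K$, $P_S$ and $\Gamma$. Given the observations in this trajectory, terminal $j$ reproduces its draws exactly when $L_j$ lies in a certain interval of length $\pi_j$. This event has probability at least $\pi_j-2^{-k_j-k}$. If $\pi_j\ge2^{-k_j}$ for both $j$, the code therefore gives the trajectory probability at least $(1-2^{-k})^2\gamma\pi_1\pi_2$. The total probability lost is at most $2\epsilon+2^{1-k}$, and the distance is twice the loss.
\end{proof}

It suffices to reach the corner point~\eqref{eq:corner}. Indeed, terminal $j$ can take an extra rate $[R_j^*-R_j]^+$ from a part of $K$ that the other terminal ignores. The total rate of $K$ is then the right-hand side of~\eqref{eq:rate}.

Call the channel \emph{useless} if $\Gamma_{Y|SX}(\cdot|s,x)$ does not depend on $x$ for any $s$. Otherwise there are maps $\xi_0,\xi_1:\mathcal S\to\mathcal X$, differing at a single state, for which $X=\xi_0(S)$ and $X=\xi_1(S)$ induce different distributions of $Y$. They define a binary-input channel of positive capacity. Any $\ell=O(r)$ bits can then be sent by a deterministic causal \emph{boundary code} in $cr$ slots, for some integer constant $c$, with vanishing maximal error probability.

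Our block-Markov schemes use $B$ blocks of length $r$ and one boundary code. We will verify the following for every small $\eta>0$ and every fixed $B$, as $r\to\infty$.
\begin{enumerate}[(C1)]
\item The distribution of the $B$ blocks approaches $Q^{\otimes rB}$ in variational distance.
\item The common randomness has $\ell+B(\ell-\ell')$ bits, where $\ell=O(r)$ and $\ell'$ do not depend on $B$, and $\lim(\ell-\ell')/r\le R_0^*+4\eta$.
\item With probability tending to one, $-\log\pi_j\le Br(R_j^*+\eta)$ for $j=1,2$.
\end{enumerate}
Lemma~\ref{lem:interval} with $k=\lceil\sqrt r\rceil$ turns such a scheme into a code. Given $n$, take $r=\lfloor n/(B+c)\rfloor$, fill all unspecified inputs and actions with fixed symbols, and let $B\to\infty$ slowly enough with $n$. This achieves $Q$ with rates $(R_0^*+5\eta,R_1^*+2\eta,R_2^*+2\eta)$. Letting $\eta\to0$ puts the corner point in the region.

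\subsubsection{Converse}
Consider any code. Let $\tau$ be uniform on $\llbracket1,n\rrbracket$ and independent of everything else. Write $O=O_\tau$, and likewise for its components. Define
\[
\delta\eqdef H(O)-\tfrac1nH(O^n),\qquad\kappa\eqdef\tfrac1nI(K;E^n,Y^n).
\]
Along codes that achieve $Q$, we have $P_O\to Q$. By continuity of entropy~\cite[Lemma 2.7]{ck}, we also have $H(O^n)\ge|\mathcal I_n|H(Q)-o(n)$. Hence $\delta\to0$. Moreover,
\begin{align}
n\delta={}&\big[nH(Y)-H(Y^n)\big]+\big[nH(E|Y)-H(E^n|Y^n)\big]\nonumber\\
&+\big[nH(V|E,Y)-H(V^n|E^n,Y^n)\big].\label{eq:defect}
\end{align}
Each bracket is nonnegative, so any sum of distinct brackets is at most $n\delta$.

\begin{lemma}\label{lem:conv}
Let $A_t$ and $W_t$ be functions of $(K,E^n,Y^n)$, and set $A=(\tau,A_\tau)$ and $W=W_\tau$. Then
\[
R_0\ge\max\{\kappa,\,H(X|S)-R_1\}+\max\{I(A,W;V|E,Y),\,H(V|E,Y)-R_2\}-2\delta.
\]
\end{lemma}
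\begin{proof}
We have $nR_0\ge I(K;O^n)=n\kappa+I(K;V^n|E^n,Y^n)$. For finite $R_1$,
\begin{align*}
n\kappa&\ge H(E^n,Y^n)-H(E^n,Y^n|K,L_1)-nR_1\\
&\overset{(a)}{=}H(E^n,Y^n)-nH(S)-nH(F,Y|S,X)-nR_1\\
&\overset{(b)}{\ge}n\big(H(X|S)-R_1-\delta\big),
\end{align*}
where
\begin{enumerate}[(a)]
\item holds because $X_t$ is a function of $(K,L_1,S^n,F^{t-1})$ and the channel is memoryless;
\item follows from~\eqref{eq:defect}.
\end{enumerate}
Next, $H(V^n|K,E^n,Y^n)$ is at most $nR_2$, since $V^n$ is a function of $(K,L_2,Y^n)$. It is also at most $\sum_tH(V_t|A_t,W_t,E_t,Y_t)=nH(V|A,W,E,Y)$. Subtracting each bound from $H(V^n|E^n,Y^n)\ge n(H(V|E,Y)-\delta)$ completes the proof.
\end{proof}

For each theorem, it remains to choose $(A_t,W_t)$ so that the required factorization and constraint hold and $\kappa\ge\alpha-\delta$. Then~\eqref{eq:rate} holds up to $3\delta$, and Appendix~\ref{app:card} justifies the limit $n\to\infty$.

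\subsection{Theorem~\ref{th:enc}: Causal Encoder}\label{sec:enc}

\subsubsection{Achievability}
Fix a distribution as in the theorem. Assume that~\eqref{eq:cenc} is strict and that the channel is not useless; Appendix~\ref{app:boundary} removes both assumptions. Since $W-(A,E)-Y$,
\[
H(A)+H(W|A,E)-H(A,W|Y)=I(A;Y)-I(W;E|A,Y)>0.
\]
For small $\eta>0$ there is thus a $\theta\in(0,1)$ with $\theta\big(H(A)+H(W|A,E)\big)=H(A,W|Y)+\eta$. Set
\begin{gather*}
\ell_1=\lfloor r\theta H(A)\rfloor,\qquad\ell_2=\lfloor r\theta H(W|A,E)\rfloor,\qquad\ell=\ell_1+\ell_2,\\
\ell'=\lfloor r[H(A,W|O)-\eta]^+\rfloor.
\end{gather*}
For large $r$ we have $\ell'\le\ell$.

\textbf{Code construction:}
Let $(\bl A,\bl W,\bl O)$ be i.i.d., and use independent random binnings to define:
\begin{itemize}
\item the seed $M=(M_1,M_2)=(\phi_1(\bl A),\phi_2(\bl W))$, with parts of $\ell_1$ and $\ell_2$ bits;
\item the description $J=\psi(\bl A,\bl W)$ of $\ell$ bits, whose first $\ell'$ bits form $J'$.
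\end{itemize}
Let $\bar P$ be the resulting joint distribution. By Lemma~\ref{lem:bin}, we can fix the binnings so that
\begin{equation}\label{eq:three}
\TV(\bar P_{M_1},\mu_{\ell_1})+\TV(\bar P_{M_2\bl A\bl E},\mu_{\ell_2}\bar P_{\bl A\bl E})+\TV(\bar P_{\bl OJ'},Q^{\otimes r}\mu_{\ell'})\to0,
\end{equation}
and so that some function $d(J,\bl Y)$ equals $(\bl A,\bl W)$ with $\bar P$-probability tending to one.

\textbf{Encoding:}
Given a seed $(m_1,m_2)$, the encoder runs a block as follows.
\begin{enumerate}
\item Before the block, it draws $\bl a$ from $\bar P(\bl a|m_1)$.
\item In slot $t$, it draws $x_t$ from $P(x|a_t,s_t)$.
\item After the block, it draws $\bl w$ from $\bar P(\bl w|\bl a,\bl e,m_2)$ and computes $J=\psi(\bl a,\bl w)$.
\end{enumerate}
Blocks $1,\dots,B$ are run in this order and linked by~\eqref{eq:recycle}, with $M^{(1)},K^{(1)},\dots,K^{(B)}$ taken from $K$. The encoder then sends $M^{(B+1)}$ with the boundary code. All these steps are causal.

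\textbf{Decoding:}
The decoder recovers $M^{(B+1)}$ and proceeds for $b=B,\dots,1$. From $M^{(b+1)}$ and $K^{(b)}$ it obtains $J^{(b)}$. It computes $(\hat{\bl a},\hat{\bl w})=d(J^{(b)},\bl Y^{(b)})$ and draws each $v_t$ from $P(v|\hat a_t,\hat w_t,y_t)$. It takes $(\phi_1(\hat{\bl a}),\phi_2(\hat{\bl w}))$ as its estimate of $M^{(b)}$.

\textbf{Coordination analysis:}
Suppose first that the actions are drawn using the true $(\bl a,\bl w)$. One block is then a kernel $\Lambda$ from $M$ to $\Omega=(M,\bl A,\bl W,\bl O,J)$. Since $W-(A,E)-Y$, the distribution $\bar P$ factors as
\[
\bar P(m_1)\,\bar P(\bl a|m_1)\,\bar P(\bl e,\bl y|\bl a)\,\bar P(m_2|\bl a,\bl e)\,\bar P(\bl w|\bl a,\bl e,m_2)\,\bar P(\bl v|\bl a,\bl w,\bl y).
\]
Replacing the first and fourth factors by uniform distributions gives $\mu_\ell\Lambda$. Hence~\eqref{eq:three} implies~\eqref{eq:hyp} with $\epsilon\to0$.

By Lemma~\ref{lem:chain}, the $B$ blocks are asymptotically distributed as $Q^{\otimes rB}$, and each $\Omega^{(b)}$ as $\bar P$. With probability tending to one, therefore, every block satisfies $d(J,\bl Y)=(\bl A,\bl W)$ and $M=(\phi_1(\bl A),\phi_2(\bl W))$, and the boundary code succeeds. On this event all estimates are correct, by backward induction. This proves (C1) for the actual decoder.

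\textbf{Rate analysis:}
Property (C2) follows from
\[
\lim\frac{\ell-\ell'}r\le H(A,W|Y)-H(A,W|O)+2\eta=\alpha+\beta+2\eta.
\]
Under $\bar P$, the factor that one block contributes to $\pi_1$ almost surely equals
\[
\frac{\bar P(\bl A)\,\bar P(\bl X|\bl A,\bl S)\,\bar P(\bl W|\bl A,\bl E)}{\bar P(M_1)\,\bar P(M_2|\bl A,\bl E)}.
\]
Apply the law of large numbers to the numerator and~\eqref{eq:flat} to the denominator. With probability tending to one, the negative logarithm of this factor is at most
\[
r\big(H(A)+H(X|A,S)+H(W|A,E)+\eta\big)-\ell+2.
\]
The factorization gives $H(A)+H(X|A,S)=H(X|S)+H(A|E,Y)$ and $H(W|A,E)=H(W|A,E,Y)$. Since $\ell\ge r(H(A,W|Y)+\eta)-2$, the last display is at most
\[
r\big(H(X|S)+H(A,W|E,Y)-H(A,W|Y)\big)+4=rR_1^*+4.
\]
For the decoder, $-\frac1r\log\bar P(\bl V|\bl A,\bl W,\bl Y)$ converges in probability to $H(V|A,W,Y)=R_2^*$. Lemma~\ref{lem:chain} transfers both statements to every block of the chain, which proves (C3).

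\subsubsection{Converse}
Choose
\[
A_t\eqdef(K,E^{t-1},Y^{t-1}),\qquad W_t\eqdef Y_{t+1}^n.
\]
The factorization follows from three observations.
\begin{itemize}
\item Since the encoder is causal, $A_t$ is independent of $S_t$.
\item Given $(S_t,X_t)$, the pair $(F_t,Y_t)$ has distribution $\Gamma$ and is independent of $(A_t,L_1,S^n,N_{t+1}^n)$. Since $W_t$ is a function of these variables and $F_t$, we get $W_t-(A_t,E_t)-Y_t$.
\item The action $V_t$ is a function of $(A_t,W_t,Y_t,L_2)$, and $L_2$ is independent of $(K,E^n,Y^n)$.
\end{itemize}
It is preserved by time sharing because $A$ contains $\tau$. Next,
\begin{align*}
nI(W;E|A,Y)&=\sum_tI(Y_{t+1}^n;E_t|K,E^{t-1},Y^t)\\
&\overset{(a)}{=}\sum_t\sum_{j>t}I(Y_j;E_t|K,E^{t-1},Y^{j-1})\\
&\overset{(b)}{=}\sum_jI(Y_j;E^{j-1}|K,Y^{j-1})\\
&\le\sum_jI(A_j;Y_j)\le nI(A;Y),
\end{align*}
where
\begin{enumerate}[(a)]
\item is the chain rule in $Y_{t+1}^n$;
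\item follows by exchanging the sums and using the chain rule in $E^{j-1}$, as in~\cite{massey}.
\end{enumerate}
This is~\eqref{eq:cenc}. Finally, by~\eqref{eq:defect},
\begin{align*}
n\kappa\ge I(K;E^n|Y^n)&=H(E^n|Y^n)-\sum_tH(E_t|K,E^{t-1},Y^n)\\
&\ge n\big(H(E|Y)-\delta-H(E|A,W,Y)\big)=n(\alpha-\delta).
\end{align*}
Lemma~\ref{lem:conv} and Appendix~\ref{app:card} complete the proof.

\subsection{Theorem~\ref{th:dec}: Causal Decoder}\label{sec:dec}

\subsubsection{Achievability}
Again we assume that the constraint is strict and that the channel is not useless, and defer the other cases to Appendix~\ref{app:boundary}. Strictness in~\eqref{eq:cdec} means that, for small $\eta>0$,
\[
H(A)+H(W|A,Y)+2\eta<H(A,W|S).
\]

\textbf{Code construction:}
Let $(\bl A,\bl W,\bl O)$ be i.i.d., and use independent random binnings to define:
\begin{itemize}
\item $J_1=\psi_1(\bl A)$ with $\lceil r(H(A)+\eta)\rceil$ bits, of which the first $\lfloor r[H(A|O)-\eta]^+\rfloor$ form $J_1'$;
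\item $J_2=\psi_2(\bl W)$ with $\lceil r(H(W|A,Y)+\eta)\rceil$ bits, of which the first $\lfloor r[H(W|A,O)-\eta]^+\rfloor$ form $J_2'$;
\item $M=\phi(\bl A,\bl W)$, whose length $\ell$ is the total length of $J_1$ and $J_2$.
\end{itemize}
Let $J'=(J_1',J_2')$, of length $\ell'$, and let $J''$ collect the other bits of $(J_1,J_2)$. Call the joint distribution $\bar P$. By Lemma~\ref{lem:bin}, we can fix the binnings so that the following hold under $\bar P$, with vanishing error probability or distance.
\begin{enumerate}[(i)]
\item $\bl A$ is recoverable from $J_1$, and $\bl W$ from $(J_2,\bl A,\bl Y)$.
\item $M$ is uniform and independent of $\bl S$.
\item $J_1'$ is uniform and independent of $\bl O$, and $J_2'$ is uniform and independent of $(\bl A,\bl O)$.
\end{enumerate}
Since $J_1'$ is a function of $\bl A$, property (iii) implies $\TV(\bar P_{\bl OJ'},Q^{\otimes r}\mu_{\ell'})\to0$.

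\textbf{Encoding:}
The boundary code comes first in time, followed by the blocks in the order $B,B-1,\dots,1$. Before transmission, the encoder processes the blocks in the opposite order $b=1,\dots,B$. It draws $(\bl a,\bl w,\bl x)$ from $\bar P(\bl a,\bl w,\bl x|\bl S^{(b)},M^{(b)})$, computes $J^{(b)}$, and forms $M^{(b+1)}$ by~\eqref{eq:recycle}. This is possible because the encoder knows all the states and $J^{(b)}$ does not involve channel outputs. It then sends $M^{(B+1)}$ with the boundary code and transmits the stored inputs.

\textbf{Decoding:}
When block $b$ begins, the decoder holds an estimate of $M^{(b+1)}$. Using $K^{(b)}$, it obtains $J^{(b)}$ and then $\hat{\bl a}$. In slot $t$ it draws $v_t$ from $P(v|\hat a_t,y_t)$, or from $P(v|\hat a_t)$ in the strictly-causal case. When the block ends, it recovers $\hat{\bl w}$ and estimates $M^{(b)}$ by $\phi(\hat{\bl a},\hat{\bl w})$. This is the estimate needed for block $b-1$, which comes next.

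\textbf{Coordination analysis:}
With the true $\bl a$ used for the actions, one block is a kernel $\Lambda$. The distribution $\mu_\ell\Lambda$ is obtained from
\[
\bar P(\bl s)\,\bar P(m|\bl s)\,\bar P(\bl a,\bl w,\bl x|\bl s,m)\,\bar P(\bl f,\bl y|\bl s,\bl x)\,\bar P(\bl v|\bl a,\bl y)
\]
by making the second factor uniform. By (ii), condition~\eqref{eq:hyp} holds with $\epsilon\to0$. The states and the channel noise are independent across blocks, so the order of transmission does not affect the joint distribution, and Lemma~\ref{lem:chain} applies. With probability tending to one, the boundary code succeeds, and every block satisfies (i) and $M=\phi(\bl A,\bl W)$. All estimates are then correct, which proves (C1).

\textbf{Rate analysis:}
Since $H(A)+H(W|A,Y)=I(A;Y)+H(A,W|Y)$,
\[
\lim\frac{\ell-\ell'}r\le I(A;Y)+H(A,W|Y)-H(A,W|O)+4\eta=\alpha+\beta+4\eta,
\]
which is (C2). Under $\bar P$, one block contributes the factor $\bar P(\bl A,\bl W,\bl X|\bl S)/\bar P(M|\bl S)$ to $\pi_1$. By~\eqref{eq:flat} and the law of large numbers, with probability tending to one its negative logarithm is at most
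\[
r\big(H(A,W,X|S)+\eta\big)-\ell+1\le rR_1^*+1.
\]
Here we used $H(A,W,X|S)=H(X|S)+H(A,W|E,Y)$. The decoder's draws have entropy $H(V|A,Y)=H(V|A,W,E,Y)=R_2^*$ per slot. Property (C3) now follows from the law of large numbers and Lemma~\ref{lem:chain}.

\subsubsection{Converse}
Choose $A_t\eqdef(K,Y^{t-1})$ and $W_t\eqdef S_{t+1}^n$. The noise $N_t$ is independent of $(A_t,W_t,S_t,X_t)$. The action $V_t$ is a function of $(A_t,Y_t,L_2)$, or of $(A_t,L_2)$ in the strictly-causal case. This gives the factorization. Next,
\begin{align*}
nI(A,W;S)&\overset{(a)}{=}\sum_tI(Y^{t-1};S_t|K,S_{t+1}^n)\\
&\overset{(b)}{=}\sum_tI(S_{t+1}^n;Y_t|K,Y^{t-1})=nI(W;Y|A),
\end{align*}
where
\begin{enumerate}[(a)]
\item holds because $S^n$ is i.i.d.\ and independent of $K$;
\item is the Csisz\'ar sum identity.
\end{enumerate}
This gives~\eqref{eq:cdec}. Finally, by~\eqref{eq:defect},
\begin{align}
n\kappa&=H(E^n,Y^n)-\sum_tH(Y_t|K,Y^{t-1})-\sum_tH(E_t|K,Y^n,E_{t+1}^n)\nonumber\\
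&\ge n\big(H(E,Y)-\delta-H(Y|A)-H(E|A,W,Y)\big)=n(\alpha-\delta).\label{eq:kappa}
\end{align}
Lemma~\ref{lem:conv} and Appendix~\ref{app:card} complete the proof.

\subsection{Theorem~\ref{th:both}: Two Causal Terminals}\label{sec:both}

\subsubsection{Achievability}
Draw $2^{\lceil n(I(A;O)+\eta)\rceil}$ codewords independently from $P_A^{\otimes n}$, and let $K$ select one of them, $a^n$. The terminals draw $x_t$ from $P(x|a_t,s_t)$ and $v_t$ from $P(v|a_t,y_t)$, or from $P(v|a_t)$. Then $O^n$ is the output of the memoryless channel $P_{O|A}$ with input $a^n$. The codebook rate exceeds $I(A;O)=\alpha+\beta$, so the soft covering lemma~\cite[Lemma IV.1]{cuff} gives $\TV(P_{O^n},Q^{\otimes n})\to0$ on average over codebooks.

Averaged over codebooks, $(A^n,O^n)$ is i.i.d. Hence $-\frac1n\log\pi_1$ and $-\frac1n\log\pi_2$ converge in probability to $H(X|A,S)$ and $H(V|A,Y)$. These limits are $R_1^*$ and $R_2^*$, since $\alpha=I(A;X|S)$ and $V-(A,Y)-E$. Fix codebooks for which all three convergences hold, and apply Lemma~\ref{lem:interval} with $k=\lceil\sqrt n\rceil$.

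\subsubsection{Converse}
Choose $A_t\eqdef(K,Y^{t-1})$ and $W_t$ constant. Since the encoder is causal, $A_t$ is independent of $S_t$. The rest of the factorization and the bound~\eqref{eq:kappa} hold as in Section~\ref{sec:dec}. Lemma~\ref{lem:conv} and Appendix~\ref{app:card} complete the proof.

\section{Conclusion}

We determined the common and local randomness needed to strongly coordinate signals and actions whenever at least one terminal is causal. This closes the gap left in~\cite{cerviaSC}, and the answer can lie strictly between the two earlier bounds. In both block-Markov schemes, the rate of common randomness is the rate of a block's description minus the rate of the part that is already hidden from the observer. The converses show that recycling this part, in the manner of~\cite{helal}, is optimal. They use the fact that the observer sees all channel signals, and do not cover models in which some of these signals are unobserved.

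\appendices

\section{Cardinality Bounds and Closedness}\label{app:card}

Let $\sigma$ be the right-hand side minus the left-hand side of~\eqref{eq:cenc} or~\eqref{eq:cdec}. For Theorem~\ref{th:both}, take $W$ constant and $\sigma=0$.

Each of $\alpha$, $\beta$ and $\sigma$ is a function of $P_O$ plus the $P_A$-average of a function of $P_{WO|A=a}$. Keep these conditional distributions and vary $P_A$. Preserving $P_O$ and the three averages imposes $|\mathcal O|+2$ linear conditions. By Carath\'eodory's theorem, $|\mathcal O|+3$ values of $A$ suffice. The factorization is unaffected.

Next, for each $a$, keep the distributions $P_{O|A=a,W=w}$ and vary $P_{W|A=a}$. With $|\mathcal O|+3$ values of $W$ we can preserve $P_{O|A=a}$ and the three averages
\begin{gather*}
H(E|W,Y,A=a),\qquad H(V|W,E,Y,A=a),\\
H(S|W,A=a)-H(Y|W,A=a).
\end{gather*}
This preserves $\alpha$, $\beta$ and $\sigma$. Each requirement of the factorization concerns either $P_{AO}$ or the distributions $P_{O|A=a,W=w}$, so it is preserved too. The values of $W$ may be relabeled separately for each $a$, which gives $|\mathcal W|\le|\mathcal O|+3$.

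With the alphabets fixed, the distributions having the required factorization form a compact set, on which $\alpha$, $\beta$ and $\sigma$ are continuous. In each converse we can therefore pass to a convergent subsequence. Its limit has marginal $Q$, has $\sigma\ge0$, and satisfies~\eqref{eq:rate}. The same compactness shows that the stated regions are closed, so they also contain all limits of achievable tuples.

\section{Boundary Cases in Theorems~\ref{th:enc} and~\ref{th:dec}}\label{app:boundary}

Let $P$ be a distribution as in either theorem, so that $\sigma\ge0$.

\subsection{The Channel Is Not Useless}
Define a distribution $P^\circ$ with constant $V$ as follows. For Theorem~\ref{th:enc}, let $A$ be a uniform bit independent of $S$, let $X=\xi_A(S)$, and let $W$ be constant. For Theorem~\ref{th:dec}, exchange the roles of $A$ and $W$. In both cases $P^\circ$ has the required factorization and $\sigma(P^\circ)>0$.

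Let $Z$ be a Bernoulli($\lambda$) variable independent of $S$. Use $P$ when $Z=0$ and $P^\circ$ when $Z=1$, and replace $A$ by $(Z,A)$. The mixture has the required factorization. Since $I(Z,A;Y)\ge I(A;Y|Z)$ and $I(Z;S)=0$, it satisfies $\sigma\ge\lambda\sigma(P^\circ)>0$. The schemes of Section~\ref{sec:proofs} therefore apply to it. As $\lambda\to0$, its marginal and the right-hand side of~\eqref{eq:rate} converge to those of $P$. The claim follows because the region is closed.

\subsection{The Channel Is Useless}
In Theorem~\ref{th:enc}, we now have $I(A;Y)=0$, so~\eqref{eq:cenc} forces $W-(A,Y)-E$. Together with $V-(A,W,Y)-E$, this gives $V-(A,Y)-E$.

In Theorem~\ref{th:dec}, we have $(A,W)-S-Y$, so $I(W;Y|A)\le I(W;S|A)$. Then~\eqref{eq:cdec} forces $I(A;S)=0$.

In both cases, $P_{AO}$ factors as in Theorem~\ref{th:both}, and $I(A;E,Y)\le\alpha$ and $I(A;V|E,Y)\le\beta$. The codes of Section~\ref{sec:both}, which are admissible in both settings, therefore suffice.

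\section{Proofs of the Special Cases}\label{app:special}

\subsection{Proposition~\ref{prop:sep}}
For sufficiency, take $(U,W,V)$ independent of $(A,X,Y)$ in Corollary~\ref{cor:sc}. For necessity, take $(A,W)$ as in the corollary and set $\tilde W=(A,W,Y)$, so that $U-\tilde W-V$. Since $U$ is independent of $(A,Y)$,
\[
I(\tilde W;U)=I(W;U|A,Y)\le I(A;Y).
\]
Since $(U,V)$ is independent of $(X,Y)$,
\begin{align*}
R_0&\ge I(A,W;U,V|Y)+I(A,W;X|U,V,Y)\\
&=I(\tilde W;U,V)+I(A,W,U,V;X|Y)\ge I(\tilde W;U,V)+I(A;X|Y).
\end{align*}

\subsection{Proposition~\ref{prop:bec}}
If $V=U$ and $U-W-V$, then $U$ is a function of $W$, so $I(W;U)=I(W;U,V)=h$. For the erasure channel, $I(A;Y)=(1-p)I(A;X)$ and $I(A;X|Y)=pI(A;X)$, and $I(A;X)$ can take any value in $[0,1]$. The best choice in Proposition~\ref{prop:sep} is $I(A;X)=h/(1-p)$, which gives $R_0=h+ph/(1-p)=h/(1-p)$.

In Theorem~\ref{th:known}, $U$ must be a function of $(W,Y)$. The right-hand side of~\eqref{eq:oldin} thus equals $I(W,X;U,X|Y)=H(U,X|Y)=h+p$. The right-hand side of~\eqref{eq:oldout} is at least $H(U|Y)=h$, with equality for the admissible choice $W=U$. The strict inequalities follow from $0<h<1-p$.

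\subsection{Proposition~\ref{prop:implicit}}
Apply Theorem~\ref{th:dec} with $Y=X$. For any $W$, condition~\eqref{eq:cdec} implies
\[
I(A;S)\le I(W;X|A)-I(W;S|A)\le I(W;X|A,S)\le H(X|A,S).
\]
Moreover, $\alpha+\beta=I(A;X)+I(A,W;S,V|X)\ge I(A;S,X,V)$. Conversely, for $W=X$, condition~\eqref{eq:cdec} is exactly $I(A;S)\le H(X|A,S)$, and $\alpha+\beta=I(A;S,X,V)$.

\begin{thebibliography}{99}
\bibitem{cpc} P.~Cuff, H.~Permuter, and T.~Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.
\bibitem{wyner} A.~Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, 1975.
\bibitem{hanverdu} T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.
\bibitem{cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
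\bibitem{ghn} O.~Gossner, P.~Hern\'andez, and A.~Neyman, ``Optimal use of communication resources,'' \emph{Econometrica}, vol.~74, no.~6, 2006.
\bibitem{cuffzhao} P.~Cuff and L.~Zhao, ``Coordination using implicit communication,'' in \emph{Proc. IEEE ITW}, 2011, arXiv:1108.3652.
\bibitem{cuffschieler} P.~Cuff and C.~Schieler, ``Hybrid codes needed for coordination over the point-to-point channel,'' in \emph{Proc. Allerton Conf.}, 2011.
\bibitem{ckm} C.~Choudhuri, Y.-H. Kim, and U.~Mitra, ``Causal state communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013.
\bibitem{letreust1} M.~Le Treust, ``Empirical coordination with two-sided state information and correlated source and state,'' in \emph{Proc. IEEE ISIT}, 2015, arXiv:1506.04812.
\bibitem{letreust2} M.~Le Treust, ``Empirical coordination with channel feedback and strictly causal or causal encoding,'' in \emph{Proc. IEEE ISIT}, 2015.
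\bibitem{larrousse} B.~Larrousse, S.~Lasaulce, and M.~Bloch, ``Coordination in distributed networks via coded actions with application to power control,'' arXiv:1501.03685.
\bibitem{cerviaSC} G.~Cervia, L.~Luzzi, M.~Le Treust, and M.~Bloch, ``Strong coordination over noisy channels with strictly causal encoding,'' in \emph{Proc. Allerton Conf.}, 2018, arXiv:1809.10934.
\bibitem{helal} N.~Helal, M.~Bloch, and A.~Nosratinia, ``Cooperative resolvability and secrecy in the cribbing multiple-access channel,'' arXiv:1811.11649.
\bibitem{massey} J.~L. Massey and P.~C. Massey, ``Conservation of mutual and directed information,'' in \emph{Proc. IEEE ISIT}, 2005.
\bibitem{osrb} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014.
\bibitem{willems} F.~Willems and E.~van der Meulen, ``The discrete memoryless multiple-access channel with cribbing encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~3, 1985.
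\bibitem{hanhoshi} T.~S. Han and M.~Hoshi, ``Interval algorithm for random number generation,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~2, 1997.
\bibitem{vellambi} B.~Vellambi, J.~Kliewer, and M.~Bloch, ``Strong coordination over multi-hop line networks,'' arXiv:1602.09001.
\bibitem{gossnertomala} O.~Gossner and T.~Tomala, ``Secret correlation in repeated games with imperfect monitoring,'' \emph{Math. Oper. Res.}, vol.~32, no.~2, 2007.
\bibitem{chou} R.~Chou, M.~Bloch, and J.~Kliewer, ``Empirical and strong coordination via soft covering with polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018.
\bibitem{cerviaNC} G.~Cervia, L.~Luzzi, M.~Le Treust, and M.~Bloch, ``Strong coordination of signals and actions over noisy channels with two-sided state information,'' arXiv:1801.10543.
\bibitem{haddadpour} F.~Haddadpour, M.~H. Yassaee, S.~Beigi, A.~Gohari, and M.~R. Aref, ``Simulation of a channel with another channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, 2017.
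\bibitem{obead} S.~Obead, B.~Vellambi, and J.~Kliewer, ``Strong coordination over noisy channels,'' arXiv:1808.05475.
\bibitem{cerviaSecure} G.~Cervia, G.~Bassi, and M.~Skoglund, ``Secure strong coordination,'' arXiv:2009.01572.
\bibitem{ramachandran} V.~Ramachandran, T.~Oechtering, and M.~Skoglund, ``Multi-terminal strong coordination over noisy channels with encoder co-operation,'' arXiv:2501.12227.
\bibitem{zhao} M.~Zhao, M.~Le Treust, and T.~Oechtering, ``Empirical coordination over Markov channel with independent source,'' arXiv:2601.11520.
\bibitem{slepianwolf} D.~Slepian and J.~Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.
\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge Univ. Press, 2011.
\end{thebibliography}

\end{document}
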